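\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\wt{{\rm wt}}
\def\tr{{\rm tr}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\cC{{\mathcal C}}
\def\h{{\mathfrak h}}
\def\la{\lambda}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf A classification of exceptional vertex operator algebras of minimal weight two}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A simple $C_2$-cofinite vertex operator algebra of minimal weight two whose Griess algebra is a conformal $6$-design is shown to be rational. It is $L(-22/5,0)^{\otimes 2}$, $V_{\sqrt2E_8}^+$, $V_{\Lambda_{16}}^+$, the commutant of an Ising vector in a holomorphic vertex operator algebra of central charge $24$, or a holomorphic vertex operator algebra of central charge $24$, $32$ or $40$. This reduces the classification problem studied by Matsuo, H\"ohn and Tuite to the holomorphic case.

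2020MSC: 17B69
\end{abstract}

\section{Introduction}

The classification of the vertex operator algebras whose lowest primary vectors are as symmetric as those of the moonshine module $V^\natural$ goes back to Matsuo's work on Norton's trace formulae \cite{Ma}. Let $V$ have $V_1=0$, and let $X^1,\dots,X^p$ be an orthonormal basis of its primary vectors of weight $2$. Following \cite{T}, $V$ is called exceptional if the Casimir vector $\sum_iX^i_{-3}X^i$ of weight $6$ lies in the Virasoro subalgebra. This holds if $V$ is of class $\mathcal S^6$ in the sense of \cite{Ma}, or if $V_2$ is a conformal $6$-design in the sense of \cite{Ho}. For such $V$, the dimension of $V_2$ was expressed in terms of the central charge $c$ in \cite{Ma}. A list of eleven possible central charges was obtained in \cite{Ho}. A differential equation for the character leaves nine rational values \cite{T}:
$$-\tfrac{44}{5},\ 8,\ 16,\ \tfrac{47}{2},\ 24,\ 32,\ \tfrac{164}{5},\ \tfrac{236}{7},\ 40.$$
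Examples are known for the first six. In minimal weight one, the corresponding condition in weight $4$ leads to the level one affine algebras of Deligne's exceptional series \cite{T}, \cite{MMS}. In minimal weight two the results just mentioned determine the character of $V$, but not $V$ itself.

In this paper we assume, as in \cite{Ho}, that $V$ is $C_2$-cofinite. We assume neither rationality nor unitarity. We prove in Theorem \ref{main} that $V$ is rational and that one of the following holds:
\begin{itemize}
\item $V$ is isomorphic to $L(-22/5,0)^{\otimes2}$, $V_{\sqrt2E_8}^+$ or $V_{\Lambda_{16}}^+$, where $\Lambda_{16}$ is the Barnes--Wall lattice;
\item $V$ is the commutant of an Ising vector in a holomorphic vertex operator algebra of central charge $24$ with zero weight one space;
\item $V$ is holomorphic and $c=24$, $32$ or $40$.
\end{itemize}
In particular $164/5$ and $236/7$ do not occur. The questions that we do not answer all concern holomorphic vertex operator algebras. They are the uniqueness of $V^\natural$ conjectured in \cite{FLM}, the enumeration of the algebras with $c=32$, and the existence of an example with $c=40$.

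The method resembles that used in the characterization of $V_{\Z\alpha}^+$ by Dong and Jiang \cite{DJ}. They observe that the component in the Virasoro subalgebra of the product of a primary vector with itself is fixed by the norm of that vector. In the Zhu algebra this component becomes an explicit polynomial in $\omega$, whose roots control the lowest weights of modules. Modular invariance removes the unwanted cases, and $V$ is finally recognized as $V_L^+$. Their setting is $c=1$, where the classification has since been completed \cite{GR}, \cite{CGG}, \cite{X}. For our values of $c$ the product of two primary vectors has too many other components to be treated in this way. But the sum over an orthonormal basis has none up to weight $6$, and it produces a cubic polynomial in $\omega$.

Rationality is a hypothesis in \cite{DJ}, while here it has to be proved. The cubic polynomial is not enough for this purpose: for $c=8$ and $16$ both $0$ and $1$ are roots, so it allows extensions of $V$ by modules of lowest weight $1$. We exclude them by a second relation, which involves the modes raising the weight by one. It shows that $V$ is a projective module over itself, and rationality then follows from the rigidity theorem of Etingof and Penneys \cite{EP}.

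We should mention the closest results on characters. Our cubic is the indicial polynomial of the differential equation in \cite{T} (see also \cite{TV}). Rational vertex operator algebras whose characters solve a third order equation are studied in \cite{MNS} for $c=8,16$, where the spaces of characters are identified, and in \cite{AN}, where $c=164/5$ and $236/7$ are excluded in that setting. A different criterion for the rationality of a $C_2$-cofinite vertex operator algebra is given in \cite{Mc}.

The plan of the paper is the following. Section 2 contains the results on module categories that we need and some calculations for the Virasoro algebra. In Section 3 we derive the two relations from the Casimir vectors. Section 4 proves that $V$ is rational. In Section 5 modular invariance is used to determine the central charge. In Section 6 we identify $V$ and obtain the main theorem. The Virasoro calculations are carried out in the Appendix.

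\section{Preliminaries}

We write $Y(v,z)=\sum_nv_nz^{-n-1}$. For homogeneous $v$ we set $v(n)=v_{n+\wt v-1}$ and $o(v)=v(0)$, so $v(n)$ lowers weights by $n$ and $\omega(n)=L(n)$. For $a$ of weight $2$ and $j\geq2$, the iterate formula reads
\begin{equation}\label{iter}
(a(-j)u)(n)=\sum_{k\leq-2}\binom{-k-2}{j-2}a(k)u(n-k)+\sum_{k\geq-1}\binom{-k-2}{j-2}u(n-k)a(k).
\end{equation}
The subalgebra of $V$ generated by $\omega$ is denoted by $V_\omega$. An Ising vector is a Virasoro vector generating a copy of $L(\frac12,0)$. We call $V$ strongly rational if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite.

Let $\cC$ be the category of grading-restricted generalized $V$-modules. For $E\in\cC$, let $E_{[h]}$ be the generalized eigenspace of $L(0)$ with eigenvalue $h$. From \cite{ABD}, \cite{Mi2} and \cite{Hu2} we have:

\begin{theorem}\label{cat}
Let $V$ be $C_2$-cofinite and of CFT type.

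(1) $\cC$ has finitely many irreducible objects, all of its objects have finite length, and it contains every finitely generated admissible module.

(2) $\cC$ is a braided monoidal category with unit $V$. The product $\boxtimes$ is right exact, and $\Hom(M\boxtimes N,E)$ is the space of intertwining operators of type $\binom{E}{M\,N}$.

(3) The central charge and the weights of the irreducible modules are rational numbers.
\end{theorem}

The next result is Theorem 1.1 of \cite{EP}.

\begin{theorem}\label{ep}
Consider an additive, idempotent complete, $\C$-linear braided monoidal category with finite dimensional morphism spaces, whose unit has only scalar endomorphisms. Let $M$ be an indecomposable object. If the unit is a direct summand of $N\otimes M$ for some $N$, and $\dim\End(M^{\otimes n})<n!$ for some $n$, then $M$ is rigid.
\end{theorem}

We use it in the following form.

\begin{lem}\label{crit}
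Let $V$ be simple, self-dual, $C_2$-cofinite and of CFT type. If $V$ is projective in $\cC$, then $V$ is rational.
\end{lem}
\pf Let $M$ be irreducible with contragredient $M'$. There is a nonzero intertwining operator of type $\binom{V'}{M'\,M}$, and $V'\cong V$ is simple. So there is a surjection $M'\boxtimes M\to V$, and it splits. Let $r$ be the largest length of a product of two irreducible modules. By right exactness $M^{\boxtimes n}$ has length at most $r^{n-1}$, so $\dim\End(M^{\boxtimes n})\leq r^{2n-2}<n!$ for large $n$. By Theorem \ref{ep}, $M$ has a dual $M^*$.

The functor $\Hom(M,-)\cong\Hom(V,M^*\boxtimes-)$ preserves surjections, since $M^*\boxtimes-$ is right exact and $V$ is projective. Thus every irreducible object is projective and $\cC$ is semisimple. An admissible module is a sum of finitely generated ones, so it is completely reducible. \qed

\medskip
Now let $V$ be strongly rational, with irreducible modules $M^0=V,M^1,\dots,M^s$ of lowest weights $\rho_0,\dots,\rho_s$. Put $\theta_i=e^{2\pi\sqrt{-1}\rho_i}$. The following consequences of modular invariance \cite{Z} are taken from \cite{Hu1}, \cite{DJX}, \cite{DLN}, \cite{NS} and \cite{EMS}.

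\begin{theorem}\label{mod}
Assume that $\rho_i>0$ for $i\neq0$. Then $\cC$ is a modular tensor category with twists $\theta_i$, and the dimension $d_i$ of $M^i$ is its Frobenius--Perron dimension. In particular $d_i\geq1$, with equality exactly for simple currents. Let $D=(\sum_id_i^2)^{1/2}$.

(1) $\sum_id_i^2\theta_i=De^{2\pi\sqrt{-1}c/8}$.

(2) Let $N_{ij}^k$ be the fusion rules. Then $D^{-2}\sum_{i,j}N_{ij}^kd_id_j(\theta_i/\theta_j)^2$ is $\pm1$ if $M^k$ is self-dual, and is $0$ otherwise.

(3) If all the $M^i$ are simple currents, and $H$ is a subgroup of the fusion group whose members have integral weights, then $\bigoplus_{M\in H}M$ is a strongly rational vertex operator algebra, graded by $H$ and extending $V$.
\end{theorem}

We also need two results of Dong and Mason \cite{DM1}, \cite{DM2}.

\begin{theorem}\label{dm}
Let $V\neq\C\1$ be strongly rational.

(1) If $\rho_i\geq0$ for all $i$, and the reductive Lie algebra $V_1$ has rank $c$, then $V\cong V_L$ for a positive definite even lattice $L$.

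(2) If $V$ is holomorphic, then $c$ is a positive multiple of $8$. If moreover $c\leq16$, then $V$ is a lattice vertex operator algebra.
\end{theorem}

Finally we turn to the Virasoro algebra. Set
$$\delta=(2c-1)(7c+68),\qquad \Delta=(5c+22)\delta,$$
\begin{equation}\label{g}
g(x)=248x^2-31(c+4)x+c^2+7c+4.
\end{equation}
For $c\Delta\neq0$ define vectors $v^n\in V_\omega$ of weight $n$ (cf. \cite{Ma}) by
$$v^0=\1,\qquad v^1=0,\qquad v^2=\frac4cL(-2)\1,\qquad v^3=\frac2cL(-3)\1,$$
$$v^4=\frac{44L(-2)^2+6cL(-4)}{c(5c+22)}\1,\qquad v^5=\frac{44L(-3)L(-2)+4cL(-5)}{c(5c+22)}\1,$$
$$v^6=\frac{x_1L(-6)+x_2L(-4)L(-2)+x_3L(-3)^2+x_4L(-2)^3}{c\Delta}\1,$$
where
$$x_1=8c(5c^2+35c-228),\qquad x_2=4(92c^2+427c-748),$$
$$x_3=31c(5c+44),\qquad x_4=992c.$$
We put $v^n=0$ for $n<0$. The next lemma is proved in the Appendix.

\begin{lem}\label{vir}
(1) $L(m)v^n=(m+n-2)v^{n-m}$ for $m\geq1$ and $n\leq6$.

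(2) Let $E\in\cC$ and $w\in E_{[h]}$ with $L(m)w=0$ for all $m\geq1$. Then
$$o(v^4-v^2)w=\frac{2L(0)(22L(0)-c)}{c(5c+22)}w,\qquad o(v^6-3v^4+2v^2)w=\frac{4L(0)g(L(0))}{\Delta}w.$$

(3) If in addition $L(0)w=0$, then
$$\Big(v^6(-1)-2v^4(-1)+\frac12v^2(-1)\Big)w=\frac{12g(0)}{\Delta}L(-1)w.$$
\end{lem}

\section{Relations from the Casimir vectors}

From now on $V$ is a simple $C_2$-cofinite vertex operator algebra of central charge $c\neq0$ which satisfies the following two conditions.

\medskip
(A) $V=\bigoplus_{n\geq0}V_n$, $V_0=\C\1$, $V_1=0$ and $\dim V_2\geq2$.

\medskip
By \cite{Li}, $V$ has a nondegenerate invariant symmetric bilinear form with $(\1,\1)=1$. For $a,b\in V_2$ we have $a(2)b=(a,b)\1$, and $a(-n)$ is the adjoint of $a(n)$. The space $P$ of primary vectors of weight $2$ is the orthogonal complement of $\omega$ in $V_2$. Fix an orthonormal basis $X^1,\dots,X^p$ of $P$, so that $p=\dim V_2-1\geq1$, and set
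$$\la^n=\sum_{i=1}^pX^i(2-n)X^i\in V_n.$$

(B) $\la^6\in V_\omega$.

\begin{remark}
{\rm The vectors $\la^n$ are fixed by all automorphisms, so (B) holds if $V$ is of class $\mathcal S^6$. In \cite{Ho} it is assumed that $V=V_\omega\oplus N$, where $N$ is a sum of Virasoro highest weight modules of positive highest weight. Then $V_\omega=N^\perp$, and $c\neq0$ is automatic. The space $V_2$ is a conformal $6$-design if $\tr_{V_2}o(v)=0$ for all $v\in N$ of weight $n\leq6$. By skew symmetry this trace is $(-1)^n(v,\la^n)$. So, by (\ref{rec}) below, the design condition is equivalent to (B).}
\end{remark}

\begin{lem}\label{cas}
We have $\Delta\neq0$, and $\la^n=pv^n$ for $n\leq6$.
\end{lem}
\pf From $[L(m),X^i(k)]=(m-k)X^i(m+k)$ we get
\begin{equation}\label{rec}
L(m)\la^n=(m+n-2)\la^{n-m}\quad(m\geq1),\qquad\la^0=p\1.
\end{equation}
In particular $\la^n\in V_\omega$ for all $n\leq6$.

The vectors $\hat v^n=c\Delta v^n$ have coefficients that are polynomials in $c$. So they are defined, and satisfy Lemma \ref{vir}(1), for every $c$. Suppose that $\Delta=0$. Then $\hat v^0=0$, so $\hat v^6$ is orthogonal to $V_\omega$, and hence to $\la^6$. But (\ref{rec}) gives
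$$(\hat v^6,\la^6)=p(10x_1+16x_2+28x_3+48x_4)=4p(100c^3+3257c^2+23724c-11968),$$
which is nonzero at $c=\frac12$, $-\frac{22}5$ and $-\frac{68}7$. Thus $\Delta\neq0$.

Since $c\Delta\neq0$, the Kac determinant shows that the form is nondegenerate on $V_\omega\cap V_n$ for $n\leq6$. By (\ref{rec}) and Lemma \ref{vir}(1), the vector $\la^n-pv^n\in V_\omega$ is orthogonal to $V_\omega$. So it is zero. \qed

\medskip
For $k\geq0$ we introduce the operators
$$K_k=\sum_{i=1}^pX^i(-k)X^i(k).$$
A vector $w\in E_{[h]}$ is called a top vector if $u(n)w=0$ for all homogeneous $u\in V$ and all $n\geq1$.

\begin{lem}\label{op}
On every $E\in\cC$ we have
\begin{equation}\label{K0}
K_0+2\sum_{k\geq1}K_k=p\,o(v^4-v^2),
\end{equation}
\begin{equation}\label{K1}
\sum_{k\geq1}k^2K_k=p\,o(v^6-3v^4+2v^2).
\end{equation}
If $w$ is a top vector, then
\begin{equation}\label{K2}
\Big(v^6(-1)-2v^4(-1)+\frac12v^2(-1)\Big)w=0.
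\end{equation}
\end{lem}
\pf Since $V_1=0$, skew symmetry gives $a_0a=\frac12L(-1)a_1a$ for $a\in V_2$. Hence
\begin{equation}\label{comm}
[a(m),a(n)]=\frac{m-n}2(a_1a)(m+n)+\binom{m+1}3(a,a)\delta_{m+n,0}.
\end{equation}
In particular,
$$\sum_iX^i(1)X^i(-1)=K_1+o(\la^2),\qquad\sum_i[X^i(0),X^i(-1)]=\frac12\la^2(-1).$$
Apply (\ref{iter}) with $a=u=X^i$, $n=0$ and $j=2,4$. Since $\binom{-k-2}2+\binom{k-2}2=k^2+6$, we obtain
$$o(\la^4)=K_0+2\sum_{k\geq1}K_k+o(\la^2),\qquad o(\la^6)=3K_0+\sum_{k\geq1}(k^2+6)K_k+o(\la^2).$$
Together with Lemma \ref{cas} this proves (\ref{K0}) and (\ref{K1}).

Next take $n=-1$ in (\ref{iter}) and apply both sides to $w$. Only the terms $k=-1$ and $k=0$ survive. With $R=\sum_iX^i(-1)X^i(0)$ we find
$$\la^4(-1)w=2Rw+\frac12\la^2(-1)w,\qquad\la^6(-1)w=4Rw+\frac12\la^2(-1)w.$$
Eliminating $Rw$ gives (\ref{K2}). \qed

\medskip
The two relations announced in the introduction are the following.

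\begin{prop}\label{top}
Let $w$ be a top vector. Then $L(0)g(L(0))w=0$. If $L(0)w=0$, then $g(0)L(-1)w=0$.
\end{prop}
\pf The left side of (\ref{K1}) kills $w$, so the first claim follows from Lemma \ref{vir}(2). The second follows from (\ref{K2}) and Lemma \ref{vir}(3). \qed

\medskip
We also need the dimension formulae of \cite{Ma} and \cite{T}, which we derive under our hypotheses. Let $Q=\{w\in V_3\mid L(1)w=0\}$.

\begin{lem}\label{dim}
We have
\begin{equation}\label{p2}
2(c^2-55c+748)\,p=(5c+22)(2c-1)(7c+68),
\end{equation}
\begin{equation}\label{p3}
3(c^2-86c+1864)\dim Q=31c(5c+44)\,p.
\end{equation}
\end{lem}
\pf On $P$ we have $K_2=1$, and $K_k=0$ for $k=1$ and for $k>2$. So (\ref{K1}) gives $4=8pg(2)/\Delta$, which is (\ref{p2}). By (\ref{K0}),
\begin{equation}\label{K0P}
K_0|_P=\frac{4p(44-c)}{c(5c+22)}-2.
\end{equation}
Moreover $K_0\omega=2\la^2=\frac{8p}c\omega$.

Since $L(1)L(-1)=4$ on $V_2$, there is an orthogonal decomposition $V_3=L(-1)V_2\oplus Q$. The vectors of $Q$ are primary. They are killed by $X^i(2)$ because $V_1=0$, and by $X^i(3)$ because they are orthogonal to $X^i(-3)\1=L(-1)X^i$. By (\ref{K1}), $K_1$ acts on $Q$ as $12pg(3)/\Delta$. For $b\in V_2$ we have $X^i(1)L(-1)b=2X^i(0)b$, so $(L(-1)b,K_1L(-1)b)=4(b,K_0b)$. Therefore
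$$\tr_{V_3}K_1=\frac{12pg(3)}\Delta\dim Q+\tr_{V_2}K_0.$$
On the other hand,
$$\tr_{V_3}K_1=\tr_{V_2}\sum_iX^i(1)X^i(-1)=\tr_{V_2}o(\la^2)=\frac{8p(p+1)}c.$$
Comparing the two expressions and using (\ref{K0P}) and (\ref{p2}), we get
$$\frac{12g(3)}\Delta\dim Q=\frac{44p}{5c+22}+2=\frac{4p(11\delta+g(2))}\Delta=\frac{124pc(5c+44)}\Delta.$$
This is (\ref{p3}). \qed

\section{Rationality of $V$}

In this section we show that $V$ is rational. We first locate the roots of $g$.

\begin{lem}\label{roots}
No integer $n\leq0$ is a root of $g$. If $c>0$, then every real root of $g$ is positive.
\end{lem}
\pf By Theorem \ref{cat}, $c$ is rational. The polynomial $c^2+7c+4$ has discriminant $33$, so $g(0)\neq0$. The identity
$$4g(x)=(2c+7-31x)^2+31(x-1)^2-64$$
shows that $g(x)>0$ for $x\leq-1$. The last claim is clear from (\ref{g}). \qed

\begin{lem}\label{proj}
For every $E\in\cC$, evaluation at $\1$ is an isomorphism $\Hom(V,E)\to E_{[0]}$.
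\end{lem}
\pf The map is injective because $\1$ generates $V$. Suppose that $E_{[0]}\neq0$, and let $n\leq0$ be the least integer with $E_{[n]}\neq0$. The vectors of $E_{[n]}$ are top vectors, so $ng(n)=0$ by Proposition \ref{top}. By Lemma \ref{roots}, $n=0$.

Let $w\in E_{[0]}$. Since $g(0)\neq0$, the operator $g(L(0))$ is invertible on $E_{[0]}$. The first part of Proposition \ref{top} gives $L(0)w=0$, and then the second part gives $L(-1)w=0$. Thus $w$ is a vacuum-like vector, and $v\mapsto v_{-1}w$ is a module homomorphism sending $\1$ to $w$ \cite{Li}. \qed

\begin{prop}\label{rat}
$V$ is strongly rational. The lowest weight of an irreducible module not isomorphic to $V$ is a root of $g$.
\end{prop}
\pf The functor $E\mapsto E_{[0]}$ is exact. So $V$ is projective by Lemma \ref{proj}, and rational by Lemma \ref{crit}. The lowest weight of an irreducible module is a root of $xg(x)$ by Proposition \ref{top}. If it is $0$, then the module is isomorphic to $V$ by Lemma \ref{proj}. \qed

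\medskip
In particular, if $c>0$, then Theorem \ref{mod} applies to $V$.

\section{The central charge of $V$}

The rational numbers $c$ for which (\ref{p2}) gives a positive integer $p$ were determined by H\"ohn and Tuite (see \cite[Section 3]{T}). There are $37$ of them:
\begin{gather*}
-\tfrac{44}5,\ 8,\ \tfrac{52}5,\ 16,\ \tfrac{132}7,\ 20,\ \tfrac{102}5,\ \tfrac{748}{35},\ \tfrac{43}2,\ 22,\ \tfrac{808}{35},\ \tfrac{47}2,\ 24,\ \tfrac{170}7,\ \tfrac{49}2,\ \tfrac{172}7,\ \tfrac{152}5,\ \tfrac{61}2,\ \tfrac{154}5,\\
\tfrac{220}7,\ \tfrac{63}2,\ 32,\ \tfrac{164}5,\ \tfrac{236}7,\ 34,\ \tfrac{242}7,\ 36,\ 40,\ \tfrac{204}5,\ 44,\ \tfrac{109}2,\ \tfrac{428}7,\ 68,\ \tfrac{484}7,\ \tfrac{187}2,\ 132,\ 1496.
\end{gather*}
Let $h_1,h_2$ be the roots of $g$. Then
\begin{equation}\label{h}
h_1,h_2=\frac{c+4\mp k}{16},\qquad\text{where}\quad31k^2=512-(c-12)^2.
\end{equation}

\begin{lem}\label{list}
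If $V$ is holomorphic, then $c\in\{24,32,40\}$. Otherwise $c$ is one of the values in the following table.
$$\begin{array}{c|cccccc}
c&-44/5&8&16&47/2&164/5&236/7\\\hline
p&1&155&2295&96255&90117&63365\\
h_1&-2/5&1/2&1&3/2&11/5&16/7\\
h_2&-1/5&1&3/2&31/16&12/5&17/7
\end{array}$$
\end{lem}
\pf Let $V$ be holomorphic. By Theorem \ref{dm}(2) and $V_1=0$, $c$ is a multiple of $8$ greater than $16$. So $c$ is $24$, $32$, $40$ or $1496$.

Let $V$ be non-holomorphic. Then $g$ has a rational root by Proposition \ref{rat} and Theorem \ref{cat}(3), so $k$ is rational. This forces $c<35$ and $c\equiv8$ or $16$ modulo $31$. The members of the list with these properties are those in the table together with $\frac{102}5$, $\frac{63}2$, $\frac{808}{35}$ and $\frac{242}7$. For $c=\frac{102}5$ and $\frac{63}2$ we have $k^2=\frac{356}{25}$ and $\frac{17}4$, which are not squares.

Finally, for $c=1496$, $\frac{808}{35}$ and $\frac{242}7$ we have $p=54835$, $63427$ and $49290$. Formula (\ref{p3}) then gives for $\dim Q$ a fraction with denominator $8513$, $2033$ and $17$ respectively. So these three values are impossible. \qed

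\medskip
Suppose that $c>0$ and that neither $h_1$ nor $h_2$ is an integer. For $j=1,2$ let $D_j$ be the sum of the $d_i^2$ over the irreducible modules of lowest weight $h_j$, and put $t_j=e^{2\pi\sqrt{-1}h_j}$. By (\ref{h}), $c/8=h_1+h_2-\frac12$. So Proposition \ref{rat} and Theorem \ref{mod}(1) give
\begin{equation}\label{gauss}
1+D_1+D_2=D^2,\qquad1+D_1t_1+D_2t_2=-Dt_1t_2.
\end{equation}
Multiply the second equation by $e^{-\pi\sqrt{-1}(h_1+h_2)}$, take real parts, and divide by $D+1$. The result is
\begin{equation}\label{D}
(D-1)\cos\pi(h_2-h_1)=-\cos\pi(h_1+h_2).
\end{equation}

\begin{prop}\label{excl}
The central charge of $V$ is neither $164/5$ nor $236/7$.
\end{prop}
\pf In these two cases (\ref{D}) gives
$$D=1+\frac{\cos(2\pi/5)}{\cos(\pi/5)},\qquad D=1+\frac{\cos(2\pi/7)}{\cos(\pi/7)}.$$
So $D^2=1.90\ldots$ and $D^2=2.86\ldots$ respectively. As $d_i\geq1$ for all $i$, the inequalities $1<D^2<3$ show that $V$ has exactly two irreducible modules. Then $M^1\boxtimes M^1=V\oplus nM^1$ and $d_1^2=1+nd_1$ for some integer $n\geq0$. If $n=0$, then $D^2=2$. If $n\geq1$, then $D^2>3$. Both are contradictions. \qed

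\section{Identification of $V$}

It remains to treat $c=-\frac{44}5$, $8$, $16$ and $\frac{47}2$. By Lemma \ref{list}, $V$ is not holomorphic in these cases.

\begin{lem}\label{ly}
If $c=-44/5$, then $V\cong L(-22/5,0)\otimes L(-22/5,0)$.
\end{lem}
\pf Here $p=1$. Write $X=X^1$, so that $X_1X=\la^2=\frac4c\omega$. Set $e^\pm=\frac12\omega\pm\sqrt{c/8}\,X$. Then
$$e^\pm_1e^\pm=2e^\pm,\qquad(e^\pm,e^\pm)=\frac c4,\qquad e^+_1e^-=0,\qquad(e^+,e^-)=0.$$
Also $e^+_0e^-=L(-1)e^--e^-_0e^-=0$. So by (\ref{comm}) the operators $L^\pm(n)=e^\pm(n)$ form two commuting Virasoro algebras of central charge $-22/5$. Put
$$s^\pm=L^\pm(-2)^2\1-\frac35L^\pm(-4)\1.$$
We have $\la^4=\frac2c(L^+(-2)-L^-(-2))^2\1$ and $cv^4=-2L(-2)^2\1+\frac{12}5L(-4)\1$. Hence
$$0=c(\la^4-v^4)=4(s^++s^-).$$
Applying $L^\pm(0)$ gives $s^\pm=0$.

The vector $s^\pm$ is the singular vector that generates the maximal ideal of the universal Virasoro vertex operator algebra of central charge $-22/5$. So $e^+$ and $e^-$ generate a subalgebra $U\cong L(-22/5,0)^{\otimes2}$. By \cite{W}, $U$ is rational, and its irreducible modules other than $U$ have lowest weight $-\frac15$ or $-\frac25$. Thus $V$ is a direct sum of copies of $U$, and $\dim V_0=1$ gives $V=U$. \qed

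\medskip
We next consider $c=8$ and $c=16$. The first step is the argument of \cite{WW} for modular categories whose twists are $\pm1$.

\begin{lem}\label{sc}
Let $c=8$ or $16$. Then every irreducible $V$-module is a self-dual simple current, and at least one of them has lowest weight $1$.
\end{lem}
\pf By Lemma \ref{list} and Proposition \ref{rat}, $\theta_i=\pm1$ for all $i$. Since $\sum_jN_{ij}^kd_j=d_id_k$, the sum in Theorem \ref{mod}(2) equals $d_k$. Hence $d_k=1$ and $M^k$ is self-dual.

By Theorem \ref{mod}(1), the number of $i$ with $\theta_i=1$ is $(D^2+D)/2$. This is greater than $1$ because $V$ is not holomorphic. The only integral root of $g$ is $1$, and the lemma follows. \qed

\medskip
Fix an irreducible module $M$ of lowest weight $1$. By Theorem \ref{mod}(3), $W=V\oplus M$ is a strongly rational vertex operator algebra. Let $\sigma$ be the automorphism of $W$ acting as $1$ on $V$ and as $-1$ on $M$. The Lie algebra $\h=W_1=M_1$ is abelian, since $[\h,\h]\subset V_1=0$.

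\begin{lem}\label{rank}
$\dim\h=c$.
\end{lem}
\pf The invariant form of $V$ extends to a nondegenerate invariant form on $W$. For $u\in\h$ the adjoint of $u(n)$ is $-u(-n)$. Choose a basis $u^1,\dots,u^r$ of $\h$ with $u^i(1)u^j=\delta_{ij}\1$, that is, with $(u^i,u^j)=-\delta_{ij}$.

Let $b\in V_2$. Since $M$ has no vector of weight $0$, skew symmetry gives $o(b)u^i=u^i(1)b$. So the coefficient of $u^j$ in $o(b)u^i$ is $(u^i(-1)u^j,b)$, which is symmetric in $i$ and $j$. If $b$ runs over an orthonormal basis of $V_2$, it follows that
$$\sum_b\tr_\h\,o(b)^2=\sum_{i,j}\big(u^i(-1)u^j,u^i(-1)u^j\big)=\sum_{i,j}(1+\delta_{ij})=r(r+1).$$

Now take the basis $X^1,\dots,X^p,\sqrt{2/c}\,\omega$. The elements of $\h$ are top vectors of $M$. By (\ref{K0}) and Lemma \ref{vir}(2), the operator $\sum_bo(b)^2$ acts on $\h$ as the scalar
$$\frac{2p(22-c)}{c(5c+22)}+\frac2c.$$
This is $9$ for $(c,p)=(8,155)$ and $17$ for $(c,p)=(16,2295)$. Hence $r+1=c+1$. \qed

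\begin{prop}\label{lat}
If $c=8$, then $V\cong V_{\sqrt2E_8}^+$. If $c=16$, then $V\cong V_{\Lambda_{16}}^+$.
\end{prop}
\pf Every $W$-module is a $V$-module, so its weights are nonnegative. By Lemma \ref{rank} and Theorem \ref{dm}(1), $W\cong V_L$ for a positive definite even lattice $L$ of rank $c$. As $W_1$ is abelian, $L$ has no vector of norm $2$, and $\h=\C\otimes_\Z L$.

Let $\theta$ be the standard lift of $-1$ to $V_L$. The automorphism $\sigma\theta$ is the identity on $\h$, so it equals $e^{u(0)}$ for some $u\in\h$ \cite{DN}. Then $\sigma=e^{u(0)/2}\theta e^{-u(0)/2}$, and therefore $V\cong V_L^+$.

We now determine $L$. Let $L^\circ$ be its dual lattice. For $\gamma\in L^\circ$, the $V$-module $V_{L+\gamma}$ contains a vector of weight $(\gamma,\gamma)/2$. By Proposition \ref{rat}, $(\gamma,\gamma)$ is an integer, and $(\gamma,\gamma)\neq1$ if $c=16$. Thus $\sqrt2L^\circ$ is even and $2L^\circ\subset L$. So the theta series of $L$ is a modular form of weight $c/2$ for $\Gamma_0(2)$. Such a form is determined by the coefficients of $q^n$ with $n\leq c/8$.

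If $\nu$ is the number of vectors of norm $4$ in $L$, then $\dim V_2=c(c+1)/2+\nu/2$. This gives $\nu=240$ for $c=8$ and $\nu=4320$ for $c=16$. Hence $L$ has the same theta series as $\sqrt2E_8$ or $\Lambda_{16}$ respectively. The theta series determines the determinant, so $|L^\circ/L|=2^8$ in both cases.

If $c=8$, then $L^\circ=\frac12L$. So $\frac1{\sqrt2}L=\sqrt2L^\circ$ is even and unimodular, and $L\cong\sqrt2E_8$.

If $c=16$, the discriminant form of $L$ is a nondegenerate quadratic form on $(\Z/2\Z)^8$ with values in $\frac12\Z/\Z$. It is of plus type by Milgram's formula. So $L$ lies in the genus of $\Lambda_{16}$. By \cite{SV}, $\Lambda_{16}$ is the only lattice in this genus which has no vector of norm $2$ and whose dual has no vector of norm $1$. Thus $L\cong\Lambda_{16}$. \qed

\begin{prop}\label{baby}
If $c=47/2$, then $V$ is the commutant of an Ising vector in a holomorphic vertex operator algebra $W$ of central charge $24$ with $W_1=0$.
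\end{prop}
\pf Here $t_1=-1$ and $t_2=e^{-2\pi\sqrt{-1}/16}$, and (\ref{D}) gives $D=2$. The second equation in (\ref{gauss}) becomes $1-D_1+D_2t_2=2t_2$. Since $t_2$ is not real, $D_1=1$ and $D_2=2$. So there is exactly one irreducible module $M^1$ of lowest weight $\frac32$, and it is a simple current. The modules of lowest weight $\frac{31}{16}$ are either two simple currents or a single module of dimension $\sqrt2$. In the first case the twist would be a quadratic form on a group of order $4$, and its values would be eighth roots of unity. This fails for $t_2$. So there is a single such module $M^2$, and $\cC$ is an Ising category.

An Ising modular category with positive dimensions is determined by the twist of its noninvertible simple object \cite[Appendix B]{DGNO}. Therefore $\cC$ is braid-reversed equivalent to the module category of $L(\frac12,0)$, with inverse twists. By the gluing theorem of \cite{CKM},
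$$W=V\otimes L(\tfrac12,0)\ \oplus\ M^1\otimes L(\tfrac12,\tfrac12)\ \oplus\ M^2\otimes L(\tfrac12,\tfrac1{16})$$
is a simple vertex operator algebra extending $V\otimes L(\frac12,0)$. It is an algebra of dimension $4$ in a modular category of global dimension $16$. By \cite{KO} and \cite{HKL}, its module category is semisimple of global dimension $16/4^2=1$. Thus $W$ is holomorphic. The last two summands have lowest weight $2$, so $W_1=0$. The commutant of $L(\frac12,0)$ in $W$ is $V$. \qed

\medskip
Combining Propositions \ref{rat}, \ref{excl}, \ref{lat} and \ref{baby} with Lemmas \ref{list} and \ref{ly}, we obtain the main theorem.

\begin{theorem}\label{main}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of central charge $c\neq0$ satisfying (A) and (B). Then $V$ is rational, and exactly one of the following holds.

(1) $c=-44/5$ and $V\cong L(-22/5,0)\otimes L(-22/5,0)$.

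(2) $c=8$ and $V\cong V_{\sqrt2E_8}^+$.

(3) $c=16$ and $V\cong V_{\Lambda_{16}}^+$.

(4) $c=47/2$, and $V$ is the commutant of an Ising vector in a holomorphic vertex operator algebra of central charge $24$ with zero weight one space.

(5) $c\in\{24,32,40\}$ and $V$ is holomorphic.
\end{theorem}

\begin{remark}
{\rm The algebras in (1)--(3) satisfy (A) and (B). So do the baby monster vertex operator algebra and the holomorphic vertex operator algebras with $V_1=0$ and $c=24$ or $32$ \cite{Ho}, \cite{T}. The Ising vectors of $V^\natural$ are conjugate under the Monster \cite{Mi1}. So if the uniqueness conjecture for $V^\natural$ holds, then there are exactly five examples with $c<32$.}
\end{remark}

\begin{remark}
{\rm We do not know whether $c=40$ occurs, but the trace method of \cite{Ma} shows that an example contains no Ising vector. Indeed $p=20619$, and for $b\in P$ we have $\tr_{V_2}o(b)=0$ and, by (\ref{K0P}),
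$$\tr_{V_2}o(b)^2=(b,K_0b)+\frac8c(b,b)=\frac{1308}{37}(b,b).$$
An Ising vector has the form $e=\frac1{80}\omega+b$ with $b\in P$ and $(b,b)=\frac{79}{320}$. So $37$ would divide the denominator of $\tr_{V_2}o(e)^2$, whereas the eigenvalues of $o(e)$ lie in $\frac1{16}\Z$. In particular the $\Z_2$-orbifolds of the extremal lattices of rank $40$, which are proposed as candidates in \cite{T}, do not satisfy (B).}
\end{remark}

\section{Appendix}

Here we prove Lemma \ref{vir}.

\medskip
\pf (1) The Virasoro relations give the following table, in which every monomial is applied to $\1$.
$$\begin{array}{l|l|l}
u&L(1)u&L(2)u\\\hline
L(-2)&0&c/2\\
L(-3)&4L(-2)&0\\
L(-4)&5L(-3)&6L(-2)\\
L(-2)^2&3L(-3)&(8+c)L(-2)\\
L(-5)&6L(-4)&7L(-3)\\
L(-3)L(-2)&4L(-2)^2&(5+c/2)L(-3)\\
L(-6)&7L(-5)&8L(-4)\\
L(-4)L(-2)&5L(-3)L(-2)&6L(-2)^2+(c/2)L(-4)\\
L(-3)^2&8L(-3)L(-2)+4L(-5)&10L(-4)\\
L(-2)^3&9L(-3)L(-2)+6L(-5)&(24+3c/2)L(-2)^2
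\end{array}$$
For $m=1,2$ and $n\leq5$ the claim can be read off from the table. For $m=1,2$ and $n=6$ it amounts to the polynomial identities
\begin{align*}
7x_1+4x_3+6x_4&=20c\delta,&5x_2+8x_3+9x_4&=220\delta,\\
8x_1+\tfrac c2x_2+10x_3&=36c\delta,&6x_2+(24+\tfrac32c)x_4&=264\delta.
\end{align*}
The case $m\geq3$ follows by induction from $[L(m-1),L(1)]=(m-2)L(m)$.

(2) and (3) Let $u\in V_\omega$ be homogeneous. Then $u(n)w=0$ for $n\geq1$, and $u(1)L(-1)w=(\wt u)\,o(u)w$. So (\ref{iter}) gives, for $j\geq2$,
$$o(L(-j)u)w=(-1)^jo(u)\big((j-1)L(0)+\wt u\big)w.$$
Thus $o(u)w=f_u(L(0))w$ for a polynomial $f_u$. If $L(0)w=0$, then $L(-1)w$ is a Virasoro highest weight vector of weight $1$, and (\ref{iter}) gives
$$(L(-j)u)(-1)w=(-1)^jo(u)L(-1)w=(-1)^jf_u(1)L(-1)w.$$
Writing $u(-1)w=\gamma_uL(-1)w$ in this case, we obtain:
$$\begin{array}{l|l|c}
u&f_u(x)&\gamma_u\\\hline
L(-2)\1&x&1\\
L(-4)\1&3x&1\\
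L(-2)^2\1&x(x+2)&1\\
L(-6)\1&5x&1\\
L(-4)L(-2)\1&x(3x+2)&1\\
L(-3)^2\1&2x(2x+3)&2\\
L(-2)^3\1&x(x+2)(x+4)&3
\end{array}$$
The three assertions now follow from the identities
$$44x(x+2)+18cx-4(5c+22)x=2x(22x-c),$$
$$5x_1+(3x+2)x_2+2(2x+3)x_3+(x+2)(x+4)x_4-(132x+14c+88)\delta=4c\,g(x),$$
$$x_1+x_2+2x_3+3x_4-(2c+44)\delta=12c\,g(0).$$
This proves the lemma. \qed

\end{document}
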